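\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\dlog}{dlog}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\begin{document}
\title{Noncommutative resolutions and quasi-$F$-splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative resolutions, homologically homogeneous algebras, quasi-$F$-splittings, Witt vectors}
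\subjclass{14A22, 14B05, 13A35, 16E40}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We prove that a three-dimensional isolated Gorenstein singularity over $k$ with a noncommutative resolution is quasi-$F$-split, for every $p$. Singular curves of tame quotient type may be allowed, and there is a version for centres of homologically homogeneous algebras. Even for noncommutative crepant resolutions, the conclusion can fail for threefolds with other singular curves, and for isolated singularities in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. Let $R$ be a normal affine $k$-domain. A \emph{noncommutative resolution} of $R$ is an algebra $\Delta=\End_R(M)$ of finite global dimension, with $M\neq0$ finitely generated and reflexive. If $R$ is Gorenstein and $\Delta$ is a Cohen--Macaulay (CM) module, the resolution is called \emph{crepant} \cite{VdB}. It is then \emph{homologically homogeneous} \cite{BH}: a prime affine algebra, finite over its centre, whose simple modules all have the same finite projective dimension.

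In characteristic zero, Stafford and Van den Bergh \cite{SV} proved that the centre of a homologically homogeneous algebra has rational singularities; see \cite{IY,DITV} for refinements and for the non-crepant case. They also gave a counterexample of PI degree $2$ in characteristic $2$, and asked whether the theorem survives when the centre is a direct summand of the algebra.

In characteristic $p$ the mildness of a singularity is usually measured by the Frobenius map, so one would like to know what a noncommutative resolution says about that map. The first guess, that $R$ is $F$-split, is already wrong for the $E_8$ surface singularity $x^2+y^3+z^5=0$ with $p\leq5$. Yobuko \cite{Yo} introduced a weaker condition. Let $W_nR$ be the ring of Witt vectors of length $n$, with Frobenius endomorphism $\phi$. Then $R$ is \emph{quasi-$F$-split} if, for some $n$, the restriction $W_nR\to R$ factors $W_nR$-linearly through $\phi\colon W_nR\to\phi_*W_nR$. The case $n=1$ is $F$-splitting. Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko and Yoshikawa showed that klt surface singularities are quasi-$F$-split \cite{K1}. They also showed that $\mathbb Q$-factorial klt threefold singularities are quasi-$F$-split when $p>41$, and that this bound is optimal \cite{K2}.

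We show that, given a noncommutative resolution, no bound on $p$ is needed, and neither is $\mathbb Q$-factoriality. Say that a threefold has \emph{tame quotient singularities in codimension two} if, outside finitely many points, it is \'etale locally isomorphic to $\bA^1\times(\bA^2/G)$ for finite groups $G\subset GL_2(k)$ of order prime to $p$. This holds if the singularities are isolated.

\begin{theorem}\label{intro} {\rm (Theorem~\ref{main})}
Let $R$ be a normal CM affine $k$-domain of dimension three, with tame quotient singularities in codimension two and field of fractions $K$. Suppose that there is a module-finite $R$-algebra $\Delta$ of finite global dimension such that $\Delta\otimes_RK$ is a central simple $K$-algebra of index prime to $p$. Then $\phi$ is injective on $\varprojlim_n H^3_\m(W_nR)$ for every maximal ideal $\m$. If $R$ is Gorenstein, it is quasi-$F$-split.

In particular, a three-dimensional isolated Gorenstein singularity with a noncommutative resolution is quasi-$F$-split.
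\end{theorem}

This is a theorem about threefolds only, and we prove nothing when $p$ divides the index. The restrictions on the dimension and on the singular curves, however, cannot be removed. In Section~\ref{examples} we construct Gorenstein rings with noncommutative crepant resolutions that are not quasi-$F$-split. One is a threefold with a curve of $A_{p-1}$ singularities. The others are isolated singularities, one in each dimension at least four.

As in \cite{SV}, the proof compares $\Delta$ with a regular model of $R$ by means of bimodules. Here the comparison takes the form of a decomposition of the diagonal, in the manner of Bloch and Srinivas \cite{BS}. We let it act on de Rham--Witt cohomology, as algebraic correspondences do in \cite{CR2}, but through topological Hochschild homology, which is also defined for $\Delta$. The passage from differential forms to $\phi$ uses the higher Cartier operators, a method taken from \cite{GK,K1}.

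\medskip
\noindent{\bf Notation.}
We write $\ell(-)$ for length over $W(k)$. Since $k$ is perfect, twisting by Frobenius does not change $\ell$. The operators of the de Rham--Witt complex are $d$, $V$ and $F\colon W_{n+1}\Omega^i\to W_n\Omega^i$. Sheaves such as $W_n\Omega^i$, and the maps between them, become coherent and linear after restriction of scalars along a power of Frobenius, and we use this without comment.

\section{Witt vectors and differential forms}

This section contains the commutative part of the argument. We first translate the problem into a bound on certain lengths, and then prepare a resolution on which those lengths can be estimated.

\subsection*{Quasi-$F$-splittings}
Let $R$ be a CM affine domain of dimension $d$, and let $\m$ be a maximal ideal. Put $H_n=H^d_\m(W_nR)$ and $K_n=\ker(\phi\colon H_n\to H_n)$, and let $I_n$ be the image of $K_n$ in $H_1$. Thus $I_1\supseteq I_2\supseteq\cdots$. Part (2) of the next lemma is the usual local criterion; compare \cite{K1}.

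\begin{lemma}\label{criterion}
\begin{enumerate}
\item If $\ell(K_n)\leq c$ for all $n$, then $I_{c+1}=0$ and $\phi$ is injective on $\varprojlim H_n$.
\item If $R$ is Gorenstein, then $R$ is quasi-$F$-split if and only if, for every $\m$, some $I_n$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $R$ is CM, the sequence $0\to H_{n-1}\xrightarrow{V}H_n\to H_1\to0$ is exact. Its maps commute with $\phi$, so it induces an exact sequence $0\to K_{n-1}\to K_n\to I_n\to0$. Hence $\ell(K_n)=\sum_{j\leq n}\ell(I_j)$, which forces $I_{c+1}=0$. It follows that $V$ is surjective on $\varprojlim K_n$. Since the image of $V^n$ vanishes in $H_n$, this limit is zero.

(2) Let $Q_n=\phi_*W_nR\otimes_{W_nR}R=W_nR/p$. By definition, $R$ is quasi-$F$-split precisely when some $R\to Q_n$ splits. The images of the maps $\operatorname{Hom}_R(Q_n,R)\to R$ form an ascending chain of ideals and commute with localization, so this may be tested at each $\m$. By local duality the localized map splits if and only if the map $H_1\to H^d_\m(Q_n)=H_n/pH_n$ is injective. This map sends the image of $x\in H_n$ to the class of $\phi(x)$. Since $pH_n=\phi(VH_{n-1})$, its kernel is $I_n$.
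\end{proof}

\subsection*{Higher Cartier operators}
Let $Y$ be a smooth variety. Iterating the Cartier operator $C$ gives subsheaves $B_n\Omega^i\subseteq Z_n\Omega^i\subseteq\Omega^i_Y$, which are subbundles when $\cO_Y$ acts through $p^n$-th powers. By \cite[0.2.2 and I.3.11]{Il} there are exact sequences
\begin{gather}
0\to B_n\Omega^i\to Z_n\Omega^i\xrightarrow{\ C^n\ }\Omega^i\to0,\label{cartier}\\
W_{n+1}\Omega^{i}\xrightarrow{\ F\ }W_n\Omega^{i}\xrightarrow{F^{n-1}d}B_n\Omega^{i+1}\to0,\label{boundaries}\\
0\to W_n\cO\xrightarrow{\ \phi\ }W_n\cO\xrightarrow{F^{n-1}d}B_n\Omega^1\to0,\label{serre}
\end{gather}
and $Z_n\Omega^i$ is the image of $F^n\colon W_{n+1}\Omega^i\to\Omega^i$. Consequently the sheaves $Z_n\Omega^i$ are stable under products and pullback, contain the logarithmic forms, and surject onto the corresponding sheaves of any smooth closed subvariety. We also recall that $W_n\Omega^i$ has no nonzero section supported on a proper closed subset \cite[I.3.9]{Il}.

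Suppose that $\dim Y=3$. By duality for Frobenius, $(\alpha,\beta)\mapsto C^n(\alpha\wedge\beta)$ is a perfect pairing $\Omega^1\times\Omega^2\to\omega_Y$ for the twisted module structures. It vanishes on $B_n\Omega^1\times Z_n\Omega^2$, and both $B_n\Omega^1$ and $\Omega^2/Z_n\Omega^2$ have rank $p^{3n}-1$. Therefore
\begin{equation}\label{dual}
\mathcal Hom(B_n\Omega^1,\omega_Y)\cong\Omega^2/Z_n\Omega^2.
\end{equation}

\begin{lemma}\label{surface}
Let $D$ be a smooth projective surface. Then the cokernels of the maps $F\colon H^1(D,W_{n+1}\cO)\to H^1(D,W_n\cO)$ have bounded length.
\end{lemma}

\begin{proof}
Write $N^i=H^i(D,W\cO)=\varprojlim H^i(D,W_n\cO)$. From the exact sequence
\[
N^1\to H^1(D,W_n\cO)\to N^2[V^n]\to0
\]
we see that the length in question is at most $\ell(N^1/FN^1)+\ell(N^2[V^n])$. The first term is finite, because $N^1$ is a finitely generated $W(k)$-module \cite{Se} and $FV=p$. For the second, note that $N^2[V]$ has finite length and that $\bigcap_jV^jN^2=0$. So $N^2[V]\cap V^jN^2=0$ for some $j$. Every $N^2[V^n]$ is then contained in $N^2[V^j]$, which has finite length.
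\end{proof}

\subsection*{A resolution}
From now until the end of Section~\ref{centre}, $X=\Spec R$ is a normal threefold with tame quotient singularities in codimension two, and $\m$ is a closed point. After shrinking $X$ around $\m$, we may assume that the \'etale local description holds at all points of $U=X\smallsetminus\{\m\}$.

A surface $S=\bA^2/G$ as above has rational singularities. It is therefore resolved by repeatedly blowing up the reduced singular locus, and the exceptional curves are smooth and rational, with normal crossings \cite{Li1}. Blow up the crossing points as well, and call the result $S'$. These operations commute with \'etale base change and with taking the product with $\bA^1$. So they define a projective resolution $Y_U\to U$ whose exceptional divisor has simple normal crossings.

By resolution of threefolds \cite{CP} and embedded resolution of surfaces \cite{CJS}, this extends to a projective resolution $\pi\colon Y\to X$ for which $\pi^{-1}(\operatorname{Sing}X\cup\{\m\})$ is a union of smooth irreducible divisors $D_1,\dots,D_s$. Each $D_i$ is of one of two kinds. Either it is projective and lies over $\m$, or its Stein factorization is a map $D_i\to C_i$ onto a smooth affine curve, with general fibre $\bP^1$. We call divisors of the second kind \emph{horizontal}. They are birational over $C_i$ to $C_i\times\bP^1$, so they satisfy $H^1(D_i,W_n\cO)=0$. Since the fibres of $\pi$ have dimension at most two, coherent sheaves on $Y$ have no cohomology above degree two.

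If $X$ has isolated singularities then $H^1(Y,\Omega^2)$ has finite length, and the following lemma is immediate.

\begin{lemma}\label{tame}
The images of the maps $H^1(Y,\Omega^2)\to H^1(Y,\Omega^2/Z_n\Omega^2)$ have bounded length.
\end{lemma}

\begin{proof}
For horizontal $D_i$, let $\delta_i\colon H^0(D_i,\Omega^1)\to H^1(Y,\Omega^2)$ be the connecting map of the residue sequence
\[
0\to\Omega^2_Y\to\Omega^2_Y(\log D_i)\to\Omega^1_{D_i}\to0.
\]
Let $N$ be the $R$-submodule $\sum_i\delta_i H^0(C_i,\Omega^1_{C_i})$. We show that $N$ has finite colength and is killed by each of the given maps.

For the first assertion it suffices to prove that $H^1(Y,\Omega^2)/N$ vanishes on $U$. By \'etale base change we may replace $Y\to X$ by $\bA^1\times S'\to\bA^1\times S$. By the K\"unneth formula we must then show that $H^1(S',\Omega^2)=0$ and that $H^1(S',\Omega^1)$ is spanned by the classes of complete curves. Choose an iterated blow-up $S''$ of $\bA^2$ over the origin for which the quotient map lifts to a morphism $f\colon S''\to S'$. Both statements hold for $S''$. Hodge cohomology has proper pushforwards that respect cycle classes and satisfy the projection formula \cite{CR1}. Thus $f_*f^*=|G|$ is invertible and $f_*$ is onto. Both statements follow for $S'$.

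For the second assertion, let $\alpha$ be the pullback to $D_i$ of a $1$-form on $C_i$. On a curve $Z_n\Omega^1=\Omega^1$, so $\alpha$ lies in $Z_n\Omega^1_{D_i}$. Cover $Y$ by open sets on which $D_i$ has an equation $f_a$ and $\alpha$ has a lift $\alpha_a\in Z_n\Omega^1_Y$. Up to sign, $\delta_i(\alpha)$ is represented by the cocycle of regular forms
\[
\alpha_a\wedge\dlog f_a-\alpha_b\wedge\dlog f_b.
\]
These forms lie in $Z_n\Omega^2$ away from $D_i$. As $Z_n\Omega^2$ is a subbundle, they lie in it everywhere.
\end{proof}

\section{Reduction to the exceptional divisors}

We now bring in the algebra $\Delta$. The aim is to show that the de Rham--Witt cohomology groups $H^j(Y,W_n\Omega^i)$ with $j>i$ come from the divisors $D_1,\dots,D_s$. These groups make up the negative homotopy groups of an invariant that is connective on rings.

That invariant is $\TR^n=\operatorname{THH}^{C_{p^{n-1}}}$. We need the following properties of it.
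\begin{enumerate}
\item[(a)] $\TR^n$ is a Morita invariant functor from small dg categories over $k$ to spectra, with a natural map $F\colon\TR^{n+1}\to\TR^n$. It is additive: a triangle of functors $\Phi'\to\Phi\to\Phi''$ gives $\Phi_*=\Phi'_*+\Phi''_*$ on homotopy groups \cite{BM}.
\item[(b)] For a ring $\Delta$ one has $\TR^n_q(\Perf\Delta)=\TR^n_q(\Delta)=0$ for $q<0$.
\item[(c)] For a smooth variety $Y$, the spectrum $\TR^n(Y)=\TR^n(\Perf Y)$ satisfies Zariski descent \cite{BM}. Its $i$-th homotopy sheaf is $\bigoplus_{j\geq0}W_n\Omega^{i-2j}$, and for $i=0,1$ the map $F$ is the de Rham--Witt operator \cite[Theorem~B]{He}. The groups $\TR^n_q(Y)$ are modules over $\TR^n_0(k)=W_n(k)$.
\end{enumerate}

In the rest of this section, $\Delta$ is a module-finite $R$-algebra of finite global dimension, and $A=\Delta\otimes_RK$ is central simple over $K$ of index $e$ prime to $p$. Write $\iota_i\colon D_i\to Y$ for the inclusions.

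\begin{proposition}\label{diagonal}
For all $q<0$ and $n\geq1$, the map
\[
\textstyle\sum_i\iota_{i*}\colon\bigoplus_i\TR^n_q(D_i)\to\TR^n_q(Y)
\]
is surjective.
\end{proposition}

\begin{proof}
Choose a finitely generated left $\Delta$-module $L$ and right $\Delta$-module $L'$ that become simple over $A$. Put $P=\pi^*L$ and $Q=\pi^*L'$. Since $\pi$ is proper, $Y$ is smooth and $\Delta$ has finite global dimension, we have functors
\begin{align*}
\Phi&=R\Gamma(Y,P\Lotimes_Y-)\colon\Perf Y\to\Perf\Delta,\\
\Psi&=Q\Lotimes_\Delta-\colon\Perf\Delta\to\Perf Y.
\end{align*}
The composite $\Psi\Phi$ is the integral functor with kernel
\[
\mathcal K=(P\boxtimes Q)\Lotimes_{\Delta^{\mathrm{en}}}\Delta
\]
on $Y\times Y$, where $\Delta^{\mathrm{en}}=\Delta\otimes_k\Delta^{\mathrm{op}}$. The cohomology sheaves of $\mathcal K$ are coherent, because $\Delta^{\mathrm{en}}$ is noetherian. Over a product $U_1\times U_2$ of affine open sets they are the groups $\operatorname{Tor}^\Delta_*(Q(U_2),P(U_1))$. Hence $\mathcal K$ is bounded and, as $R$ is central, it is supported on $Y\times_XY$. Its stalk at the generic point of the diagonal is $L'_K\otimes_AL_K$, which has dimension $e^2$ over $K$.

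Every bounded coherent complex supported on $Y\times_XY$ defines an endofunctor of $\Perf Y$. By (a) and d\'evissage, its action on $\TR^n_q(Y)$ depends only on its class in $G_0(Y\times_XY)$. As a set, $Y\times_XY$ is the union of the diagonal and the closed subsets $D_j\times_XD_i$. We can therefore write
\[
[\mathcal K]=\operatorname{diag}_*(u)+\sum_{i,j}v_{ji},
\]
where $u\in K_0(Y)$ has rank $e^2$ and $v_{ji}$ is pushed forward from $G_0(D_j\times_XD_i)$.

Let $q<0$. By (b), the class $[\mathcal K]$ acts as zero on $\TR^n_q(Y)$. A sheaf on $D_j\times_XD_i$ defines a functor that factors through $\iota_{i*}\colon\Perf D_i\to\Perf Y$. Thus $u\cdot\TR^n_q(Y)$ lies in the image of $\sum_i\iota_{i*}$. Finally, $u-e^2$ is nilpotent in $K_0(Y)$ and $e$ is a unit in $W_n(k)$, so $u$ acts invertibly.
\end{proof}

\begin{corollary}\label{witt}
\begin{enumerate}
\item $H^1(Y,W_n\cO)=H^2(Y,W_n\cO)=0$ for all $n$.
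\item There are surjections $\bigoplus_iH^1(D_i,W_n\cO)\to H^2(Y,W_n\Omega^1)$ that commute with $F$.
\item The groups $H^2(Y,B_n\Omega^2)$ have bounded length.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $T$ be $Y$ or one of the $D_i$. The descent spectral sequence for $\TR^n(T)$ involves only $H^0$, $H^1$ and $H^2$. It gives $\TR^n_{-2}(T)=H^2(T,W_n\cO)$ and an exact sequence
\begin{equation}\label{descent}
H^0(T,W_n\cO)\xrightarrow{d_2}H^2(T,W_n\Omega^1)\to\TR^n_{-1}(T)\to H^1(T,W_n\cO)\to0.
\end{equation}
For $T=Y$ we have $d_2=0$, since $H^0(Y,W_n\cO)=W_nR$ is the image of $\TR^n_0(R)$.

The functor $\iota_{i*}$ commutes with restriction to open subsets of $Y$, so it induces a map of descent spectral sequences. This map is zero on homotopy sheaves, because the source is supported on $D_i$ and the target has no sections supported there. Hence it is zero on the $E_2$-terms.

It follows that $\iota_{i*}$ vanishes on $\TR^n_{-2}(D_i)$, and that it sends $\TR^n_{-1}(D_i)$ into the subgroup $H^2(Y,W_n\Omega^1)$ of $\TR^n_{-1}(Y)$. With Proposition~\ref{diagonal}, this proves (1). It also follows that $\iota_{i*}$ kills the image of $H^2(D_i,W_n\Omega^1)$. By \eqref{descent} it therefore factors through $H^1(D_i,W_n\cO)$, and this proves (2).

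For (3), apply the right exact functor $H^2(Y,-)$ to \eqref{boundaries}. By (2), the group $H^2(Y,B_n\Omega^2)$ is a quotient of
\[
\textstyle\bigoplus_iH^1(D_i,W_n\cO)\big/FH^1(D_i,W_{n+1}\cO).
\]
The horizontal divisors contribute nothing, and the others are covered by Lemma~\ref{surface}.
\end{proof}

\section{Frobenius on the centre}\label{centre}

We can now assemble these estimates and prove Theorem~\ref{intro}.

\begin{theorem}\label{main}
Let $R$ be a normal CM affine $k$-domain of dimension three with tame quotient singularities in codimension two. Let $\Delta$ be a module-finite $R$-algebra of finite global dimension such that $\Delta\otimes_RK$ is central simple over $K$ of index prime to $p$. Then, for each maximal ideal $\m$, the kernels of $\phi$ on $H^3_\m(W_nR)$ have bounded length, and $\phi$ is injective on $\varprojlim_nH^3_\m(W_nR)$. If $R$ is Gorenstein, it is quasi-$F$-split.
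\end{theorem}

\begin{proof}
By Lemma~\ref{criterion}, we need only bound $\ell(K_n)$. The hypotheses are preserved when we shrink $X$ around $\m$, so we may use the resolution $\pi\colon Y\to X$ constructed above. Put $E=\pi^{-1}(\m)$.

By normality and Corollary~\ref{witt}(1), we have $R\pi_*W_n\cO_Y=W_n\cO_X$. Hence
\[
H^3_\m(W_nR)=H^3_E(Y,W_n\cO),
\]
compatibly with $\phi$. The sequence \eqref{serre} now exhibits $K_n$ as a quotient of $H^2_E(Y,B_n\Omega^1)$. For a vector bundle $\mathcal E$ on $Y$, Grothendieck duality and local duality identify $H^2_E(Y,\mathcal E)$ with the Matlis dual of $H^1(Y,\mathcal Hom(\mathcal E,\omega_Y))_\m$; see \cite[p.~188]{Li2}. In view of \eqref{dual}, we obtain
\[
\ell(K_n)\leq\ell\,H^1(Y,\Omega^2/Z_n\Omega^2).
\]
Consider the exact sequences
\begin{gather*}
H^1(Y,\Omega^2)\xrightarrow{\ \rho_n\ }H^1(Y,\Omega^2/Z_n\Omega^2)\to H^2(Y,Z_n\Omega^2),\\
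H^2(Y,B_n\Omega^2)\to H^2(Y,Z_n\Omega^2)\to H^2(Y,\Omega^2),
\end{gather*}
the second of which comes from \eqref{cartier}. They give
\[
\ell(K_n)\leq\ell(\operatorname{im}\rho_n)+\ell\,H^2(Y,B_n\Omega^2)+\ell\,H^2(Y,\Omega^2).
\]
The first term is bounded by Lemma~\ref{tame}, and the second by Corollary~\ref{witt}(3). The third does not depend on $n$. It is finite because the fibres of $\pi$ over $U$ have dimension at most one.
\end{proof}

\begin{corollary}
Let $\Delta$ be a homologically homogeneous $k$-algebra of dimension three and PI degree prime to $p$. If its centre $Z$ has tame quotient singularities in codimension two, then the conclusions of Theorem~\ref{main} hold for $Z$.
\end{corollary}

\begin{proof}
The ring $Z$ is affine by the Artin--Tate lemma. By \cite[Theorems~2.5 and~6.1]{BH}, it is normal and $\Delta$ is a CM $Z$-module. Dividing the reduced trace by the PI degree splits the inclusion $Z\subseteq\Delta$, so $Z$ is CM. As $\Delta$ has finite global dimension, the theorem applies.
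\end{proof}

\section{Examples}\label{examples}

We end by showing that Theorem~\ref{main} is sharp in three respects: the conclusion cannot be strengthened to $F$-splitting, arbitrary singular curves cannot be allowed, and the dimension cannot be raised. All three examples have noncommutative \emph{crepant} resolutions.

Let $A$ be a connected graded normal Gorenstein domain of dimension $a\geq2$, with $\omega_A\cong A(-1)$ and smooth punctured spectrum $U_A$. The stack $\mathcal X_A=[U_A/\bG_m]$ is smooth, with linearly reductive stabilizers and canonical bundle $\cO(-1)$. Call a tilting bundle $T_A$ on $\mathcal X_A$ \emph{good} if $\End T_A$ has finite global dimension and
\begin{equation}\label{good}
H^i(\mathcal X_A,\mathcal End(T_A)(j))=0\qquad\text{for } i>0,\ j\geq0.
\end{equation}
By Serre duality, for $j<0$ the cohomology is then concentrated in degree $a-1$.

Let $B$ be a second such ring, of dimension $b$, and let $R=A\circ B=\bigoplus_jA_j\otimes B_j$ be the Segre product. It is normal of dimension $a+b-1$, and its punctured spectrum $U_R$ is the quotient of $U_A\times U_B$ by $\bG_m$ acting as $(t,t^{-1})$. By the K\"unneth formula, $H^i(U_R,\cO)=0$ for $0<i<a+b-2$, while the top group is the graded dual of $R(-1)$. So $R$ is Gorenstein, with $\omega_R\cong R(-1)$.

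Part (1) below is the tilting construction used for del Pezzo cones in \cite{VdB}. Part (2) is a graded form of the known failure of quasi-$F$-splitting for products \cite{KTY}.

\begin{lemma}\label{segre}
\begin{enumerate}
\item If $\mathcal X_A$ and $\mathcal X_B$ have good tilting bundles, then $A$, $B$ and $R$ have noncommutative crepant resolutions.
\item If neither $A$ nor $B$ is $F$-split, then $R$ is not quasi-$F$-split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We treat $R$; the argument for $A$ and $B$ is the same, with one factor. Let $\mathcal Y$ be the total space of $\cO(-1,-1)$ on $\mathcal X_A\times\mathcal X_B$, and let $T$ be the pullback of $T_A\boxtimes T_B$. By \eqref{good}, $T$ is a tilting bundle. Its endomorphism ring $\Delta$ is $\mathbb N$-graded and finite over $R$, and $\Delta_0=\End T_A\otimes\End T_B$ has finite global dimension. The $\Delta$-module $\Delta_0$ corresponds to the restriction of $T$ to the zero section, so it is perfect. Therefore $\Delta$ has finite global dimension.

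The complement $\mathcal U$ of the zero section is $[(U_A\times U_B)/\bG_m]$, which agrees with $U_R$ outside codimension two. Thus $M=H^0(\mathcal U,T)$ is reflexive and $\End_R(M)=H^0(\mathcal U,\mathcal End\,T)$. By \eqref{good}, its dual form and the K\"unneth formula, this ring equals $\Delta$, and $H^i(\mathcal U,\mathcal End\,T)=0$ for $0<i<a+b-2$. Hence $\Delta$ is CM.

(2) Call a Witt vector $(c_0,c_1,\dots)$ over a graded ring homogeneous of degree $w$ if $c_i$ has degree $p^iw$. Such vectors form a group. Degrees add under multiplication, while $\phi$ multiplies them by $p$ and $V$ divides them by $p$.

Take homogeneous parameters $f_1,\dots,f_a$ of $A$, with product $f$. Represent a generator of the socle of $H^a_\m(A)$ by an element $\eta\in A_f$ of degree $-1$. Since $A$ is Gorenstein and not $F$-split, Frobenius kills this class. So $\eta^p=\sum g_i$, with $g_i\in A_{f/f_i}$ of degree $-p$. In terms of Teichm\"uller representatives,
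\[
\phi[\eta]=\textstyle\sum_i[g_i]+Vy,
\]
where $y\in W(A_f)$ is homogeneous of degree $-p^2$. Define $f'_j$, $f'$, $\eta'$, $g'_j$ and $y'$ in the same way for $B$, and put
\[
z=[\eta\eta']-V^2(yy').
\]
The components of $z$ lie in the ring $(A_f\otimes B_{f'})_0$ of $\bG_m$-invariants. Since $Vy\cdot Vy'=pV(yy')=\phi V^2(yy')$, we find that
\begin{equation}\label{coboundary}
\phi(z)=\textstyle\sum_i[g_i]\,\phi[\eta']+\sum_jVy\,[g'_j].
\end{equation}
The map $U_R\to\Proj A\times\Proj B$ is affine, so we can compute cohomology with the double \v Cech complex of the two sets of parameters. This presents $H^{a+b-1}_\m(W_nR)$ as the quotient of $W_n((A_f\otimes B_{f'})_0)$ by the sum of the subgroups $W_n((A_{f/f_i}\otimes B_{f'})_0)$ and $W_n((A_f\otimes B_{f'/f'_j})_0)$. Every term of \eqref{coboundary} lies in one of these subgroups, so $z$ defines an element of $K_n$. Its image in $H^{a+b-1}_\m(R)$ is the nonzero class $\eta\otimes\eta'$. Thus $I_n\neq0$ for all $n$, and Lemma~\ref{criterion}(2) applies.
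\end{proof}

We use the two rings
\[
A=k[x,y,z]/(x^2+y^3+z^5),\qquad B=k[x,y,z,w]/(x^3+y^3+z^3+w^3).
\]
The first has weights $15,10,6$, and we take $p\in\{2,3,5\}$. The second has the standard grading, and we take $p=2$. By Fedder's criterion \cite{Fe}, neither is $F$-split.

The stack $\mathcal X_A$ is the weighted projective line of type $(2,3,5)$. It has a tilting bundle $T_A$ whose endomorphism ring is hereditary of type $\widetilde E_8$ \cite{GL}. Twisting by $\cO(1)$ is the inverse Auslander--Reiten translation, so the bundles $T_A(j)$ with $j\geq0$ correspond to preprojective modules. This gives \eqref{good}.

The stack $\mathcal X_B$ is a smooth cubic surface. Write it as a blow-up of $\bP^2$, with hyperplane class $H$, exceptional curves $E_1,\dots,E_6$ and canonical class $\kappa$. Let $T_B$ be the sum of the nine line bundles with classes
\[
E_1,\ E_2,\ E_3;\qquad H-E_4,\ H-E_5,\ H-E_6;\qquad H,\ 2H-E_4-E_5-E_6,\ -\kappa.
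\]
This is a three-block collection in the sense of \cite{KN}. We check directly that it is good in our characteristic. A difference $D$ of two of these classes is zero, a root, or plus or minus the class of a line or a conic. In each case $\cO(D)$ has no higher cohomology and $-\kappa\cdot D\geq-2$. Restriction to a smooth plane section and induction on $j$ then give \eqref{good}.

The triangulated subcategory generated by the nine bundles contains $\cO_{E_4}$, $\cO_{E_5}$ and $\cO_{E_6}$. It therefore contains the line bundles with classes
\[
E_1,\ E_2,\ E_3,\ H,\ 2H,\ 3H-E_1-E_2-E_3.
\]
On the blow-up of $\bP^2$ in the first three points, these are obtained from the full exceptional collection $0,E_1,E_2,E_3,H,2H$ by mutating the first term to the end. So $T_B$ generates, by the blow-up formula for derived categories. Its endomorphism ring is directed, and hence has finite global dimension.

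Lemma~\ref{segre} now yields the promised examples.

\begin{proposition}
Each of the following Gorenstein rings has a noncommutative crepant resolution.
\begin{enumerate}
\item For $p=2$, the three-dimensional isolated singularity $B$. It is not $F$-split.
\item For $p\in\{2,3,5\}$, the three-dimensional ring $A\circ A$. It is not quasi-$F$-split.
\item For $p=2$, the isolated singularities $A\circ B$, $B\circ B$, $A\circ B\circ B$, $B\circ B\circ B,\dots$ of dimensions $4,5,6,7,\dots$. None of them is quasi-$F$-split.
\end{enumerate}
\end{proposition}

\begin{proof}
Only (3) needs comment. Since $\bG_m$ acts freely on $U_B$, a Segre product with $B$ again has smooth punctured spectrum. The associated stack is the product of the two stacks, and the box product of good tilting bundles is good. So the lemma can be applied repeatedly.
\end{proof}

Away from its vertex, $A\circ A$ is singular along three curves. Their transversal types are $A_1$, $A_2$ and $A_4$, the quotients of the plane by $\mu_2$, $\mu_3$ and $\mu_5$. One of these group schemes has order $p$. Thus the groups of order prime to $p$ in Theorem~\ref{main} cannot be replaced by linearly reductive group schemes.

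Our counterexamples all live in very small characteristic. This leaves a gap between them and the bound $p>41$ of \cite{K2}.

\begin{question}
Suppose that $p>5$. Is every three-dimensional Gorenstein $k$-domain with a noncommutative crepant resolution quasi-$F$-split?
\end{question}

\end{document}
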